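# Partial regularity and velocity-only regularity criteria for the full Beris–Edwards system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Caffarelli–Kohn–Nirenberg theorem for the three-dimensional Beris–Edwards system with an arbitrary alignment parameter $\xi$. Every physical initial state of finite energy launches a global weak solution that stays physical and is regular outside a set of one-dimensional parabolic measure zero. This holds for the Ball–Majumdar potential, and for every Landau–de Gennes potential whose relaxation preserves the physical range. The Prodi–Serrin and Beale–Kato–Majda conditions, imposed locally on the velocity alone, imply regularity for every $\xi$. For $\xi=0$ we prove that Type I singularities rescale to Navier–Stokes singularities, and we deduce the endpoint criterion $u\in L^\infty_tL^3_x$.

## 1. Introduction

### 1.1 The system

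Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices. For $Q\in\mathcal S$ put $A=Q+\frac13I$, and let $\lambda=\lambda(Q)$ be the smallest eigenvalue of $A$. A *minimal eigenvector* is a unit vector $n$ with $An=\lambda n$. The physical tensors, those with eigenvalues in $[-\frac13,\frac23]$, form the compact convex set $\mathcal D=\{\lambda\ge0\}$.

Fix $\xi\in\mathbb R$ and $\nu,\Gamma>0$. For a traceless matrix $X$ with symmetric part $D$ and antisymmetric part $W$, define
$$B(Q)X=(\xi D+W)A+A(\xi D-W)-2\xi(Q:D)A\in\mathcal S,$$
and put $B(Q)I=0$. The Beris–Edwards system is
$$\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\nu\Delta u-\operatorname{div}\big(\nabla Q\odot\nabla Q+B(Q)^*H\big),\qquad \operatorname{div}u=0,\\
\partial_tQ+u\cdot\nabla Q-B(Q)\nabla u&=\Gamma H,\qquad H=\Delta Q-f(Q).
\end{aligned}\tag{1.1}$$
Here $(\nabla u)_{ij}=\partial_ju_i$, $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$, and $f$ is the gradient in $\mathcal S$ of the bulk potential $F$. Up to a multiple of the identity, $-B^*H$ is the usual stress $QH-HQ-\xi(AH+HA)+2\xi(Q:H)A$.

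We assume $F(0)=0$ and $f(0)=0$, and consider three classes of potentials.

* **(R)** $F\in C^\infty(\mathcal S)$.
* **(R+)** $F$ satisfies (R), and $n\cdot f(Q)n\le0$ whenever $\lambda(Q)=0$ and $n$ is a minimal eigenvector.
* **(S)** $F$ is smooth in $\operatorname{int}\mathcal D$ and tends to $+\infty$ at $\partial\mathcal D$. The function $F+\frac\kappa2|Q|^2$ is convex for some $\kappa>0$. For all minimal eigenvectors,
$$|f(Q)|\le C/\lambda,\qquad -n\cdot f(Q)n\ge (C\lambda)^{-1}-C.$$

Condition (R+) says that the ODE $\dot Q=-f(Q)$ preserves $\mathcal D$. It is therefore necessary if physical states are to remain physical. By Lemma 2.1, the Ball–Majumdar potential satisfies (S) at every temperature, and the Landau–de Gennes potential
$$F=\tfrac a2|Q|^2-\tfrac b3\operatorname{tr}Q^3+\tfrac c4|Q|^4$$
satisfies (R+) exactly when
$$3a-b+2c\ge0,\qquad 6a+b+c\ge0.\tag{1.2}$$
In particular, (1.2) holds for every parameter $\tau$ in Doi's form $a=1-\tau/3$, $b=c=\tau$, which is commonly used in simulations of (1.1).

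### 1.2 Previous results

Global weak solutions for the Landau–de Gennes potential were constructed by Paicu and Zarnescu [20, 21] for $\xi=0$ and for small $\xi$. For general $\xi$ see [1, 26]. Wilkinson [23] constructed weak solutions for the Ball–Majumdar potential and proved strict physicality when $\xi=0$. Two-dimensional regularity for all $\xi$ is known for the Landau–de Gennes potential [6].

To my knowledge, the three-dimensional scale-invariant regularity theory has been confined to $\xi=0$.

* Dai [8] proved a frequency-localized criterion on $u$ alone. It implies the Beale–Kato–Majda criterion, and the Prodi–Serrin criterion for spatial exponents in $(3,6)$. She left $\xi\ne0$ open. See [11, 13] for related criteria.
* Du, Hu and Wang [9] proved the Caffarelli–Kohn–Nirenberg theorem for $\xi=0$ and both potentials. Their local criteria require smallness of both $u$ and $\nabla Q$.

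For general $\xi$, Yang and Zhou [25] proved weak–strong uniqueness under subcritical conditions on both $\nabla u$ and $\Delta Q$.

The obstacle at $\xi\neq0$ is the loss of the maximum principle for $|Q|$. Wu, Xu and Zarnescu [24] showed that the eigenvalue interval determined by the bulk minimizers, which is invariant for $\xi=0$, need not be invariant for $\xi\ne0$.

### 1.3 New results

Write $U=(u,\nabla Q)$, $e=\frac12|U|^2$, $g=f(Q)$, and $C_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$. Let $\mathcal O=O\times(t_1,t_2]$ with $O$ open. "Locally" means on compact subsets of $\mathcal O$, which may touch the final time.

**Definition.** A distributional solution of (1.1) is *suitable* in $\mathcal O$ if the following hold.

1. $Q$ is bounded, and in case (S) lies in $\operatorname{int}\mathcal D$ a.e.
2. Locally, $U\in L^\infty_tL^2_x$, $\nabla U\in L^2$, $g\in L^2$ and $p\in L^{3/2}$.
3. In distributions,
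$$\partial_te+\nu|\nabla u|^2+\Gamma|\Delta Q|^2\le\operatorname{div}J+g:(\Gamma\Delta Q-B\nabla u),\tag{1.3}$$
where
$$J_j=\nu u\cdot\partial_ju-(e+p)u_j-(B^*H)_{ij}u_i+\partial_jQ:(\Gamma H+B\nabla u-u\cdot\nabla Q).$$

Smooth solutions satisfy (1.3) with equality. To see this, multiply the momentum equation by $u$ and add the identity $\partial_t\frac12|\nabla Q|^2=\partial_j(\partial_jQ:\partial_tQ)-\Delta Q:\partial_tQ$.

A point is *regular* if it has a neighbourhood in $\mathcal O$ on which $u$, $Q$ and all their spatial derivatives are bounded. In case (S) we also require $\inf\lambda>0$ there. Other points are *singular*. Throughout, $\Omega$ is $\mathbb R^3$ or $\mathbb T^3$.

**Theorem 1.** *Let $\xi\in\mathbb R$, and let $F$ satisfy (R+) or (S). Let $u_0\in L^2(\Omega)$ be divergence free, and let $Q_0\in H^1(\Omega;\mathcal D)$ with $F(Q_0)\in L^1$. Then (1.1) has a global suitable solution with these data such that $Q\in\mathcal D$ a.e. Its singular set is closed in $\Omega\times(0,\infty)$ and has one-dimensional parabolic Hausdorff measure zero.*

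*If $\Omega=\mathbb T^3$ and the data do not depend on $x_3$, the singular set is empty. In case (S), this two-dimensional solution is therefore strictly physical for all $t>0$.*

Let $[u]_r(t)$ denote the mean of $u(\cdot,t)$ over $B_r(x_0)$.

**Theorem 2.** *Let $\xi\in\mathbb R$, let $F$ satisfy (R) or (S), and let $(u,Q,p)$ be suitable in $\mathcal O$ with $|Q|\le M$. There is $\varepsilon_*=\varepsilon_*(M,\xi,\nu,\Gamma)>0$ such that $z_0\in\mathcal O$ is regular if $\limsup_{r\to0}m(r)\le\varepsilon_*$. Here $m(r)$ is any one of:*

* *(a) $r^{-1/2}\|\nabla u\|_{L^2(C_r(z_0))}$;*
* *(b) $r^{1-2/q-3/s}\|u-[u]_r\|_{L^q_tL^s_x(C_r(z_0))}$, where $2/q+3/s\le2$;*
* *(c) $\|\operatorname{curl}u\|_{L^1_tL^\infty_x(C_r(z_0))}$.*

**Theorem 3.** *Let $(u,Q,p)$ be as in Theorem 2.*

*(a) Let $\xi=0$, and let $z_0$ be a singular point with $\limsup_{r\to0}r^{-2}\int_{C_r(z_0)}|u|^3<\infty$. Then every sequence of parabolic rescalings at $z_0$ with radii tending to zero has a subsequence such that $u_k\to u_\infty$ and $\nabla Q_k\to0$ in $L^3(C_R)$ for all $R$. The limit $u_\infty$ is an ancient suitable solution of the Navier–Stokes equations that is singular at the origin.*

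*(b) If $\xi=0$ and $u\in L^\infty_tL^3_x(C_r(z_0))$ for some $r$, then $z_0$ is regular. If this norm is at most $L$, the conclusion also holds for $|\xi|\le\xi_0$, where $\xi_0=\xi_0(L,M,\nu,\Gamma)>0$.*

**Corollary 4.** *Let $u,Q\in C([0,T);H^k(\Omega))$ for all $k$ solve (1.1), with $T<\infty$. Assume one of the following:*

* *(R+) holds and $Q(0)\in\mathcal D$;*
* *(S) holds and $\inf_x\lambda>0$ for each $t<T$;*
* *$\xi=0$ and $F$ is any Landau–de Gennes potential with $c>0$.*

*Suppose that on $\Omega\times(0,T)$ we have $u\in L^q_tL^s_x$ with $2/q+3/s=1$ and $3<s\le\infty$, or $\operatorname{curl}u\in L^1_tL^\infty_x$, or, when $\xi=0$, $u\in L^\infty_tL^3_x$. Then all $H^k$ norms stay bounded as $t\to T$. In case (S), $\lambda$ also stays bounded away from zero.*

Two questions are not settled here. For $\xi\ne0$ with unphysical data or potentials, our results require $Q$ to be bounded. The endpoint $L^\infty_tL^3_x$ remains open for general $\xi$.

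### 1.4 Method

The proofs rest on three observations.

1. For every $\xi$, the flow changes $\lambda$ at a rate $O(\lambda|\nabla u|)$. Hence $\mathcal D$ is invariant. For singular potentials this also gives $f(Q)\in L^4_{\rm loc}$, a subcritical bound that replaces strict physicality.
2. The pair $(u,\nabla Q)$ solves a Stokes system with elliptic, nonsymmetric coefficients. This makes the cancellations special to $\xi=0$ unnecessary.
3. For $\xi=0$, $|Q|^2$ is a subsolution up to lower-order terms. This forces $\nabla Q$ to vanish in Type I limits.

We also use several devices from Navier–Stokes theory. These are the scheme of [5], the Morrey-space bootstrap of [15, 19], the criteria of [14, 22], and hyperviscous approximation [4], which was used for (1.1) in [26]. A maximum principle for eigenvalues at $\xi=0$ appears in [7].

## 2. The smallest eigenvalue

**Lemma 2.1.** *The Landau–de Gennes potential satisfies (R+) if and only if (1.2) holds. The Ball–Majumdar potential satisfies (S).*

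*Proof.* For the first potential, $Qn=-n/3$ gives
$$-9\,n\cdot f(Q)n=3a+b+3(c-b)|Q|^2.$$
On $\partial\mathcal D$, $|Q|^2$ ranges over $[\frac16,\frac23]$. The endpoints give (1.2).

The Ball–Majumdar potential is $\vartheta\psi-\frac\kappa2|Q|^2$ plus a constant, with $\vartheta>0$. Here $\psi(Q)$ is the minimum of $\int\rho\log\rho$ over probability densities on $\mathbb S^2$ with second moment $A$. We use the following facts from [3, 12]. The function $\psi$ is smooth and convex in $\operatorname{int}\mathcal D$ and tends to infinity at the boundary. The minimizing density is proportional to $e^{\omega\cdot\Lambda\omega}$, where $\Lambda=\nabla\psi(Q)\in\mathcal S$.

Write the eigenvalues of $\Lambda$ as $\bar\mu-\mu_i$, where $\mu_1\ge\mu_2\ge\mu_3=0$ and $\bar\mu$ is their mean. In an eigenbasis of $\Lambda$, the matrix $A$ is diagonal with entries $a_i=\int\omega_i^2\rho$. Symmetrizing under $\omega_i\leftrightarrow\omega_j$ shows that $a_i-a_j$ has the sign of $\mu_j-\mu_i$. Hence $\lambda=a_1$, and every minimal eigenvector satisfies
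$$-n\cdot\Lambda n=\mu_1-\bar\mu\ge\mu_1/3.$$
Also $|\Lambda|\lesssim\mu_1$.

It remains to show $a_1\asymp(1+\mu_1)^{-1}$ (compare [17]). The marginal density of $s=\omega_1$ is proportional to $e^{-\mu_1s^2}w(s)$, where
$$w(s)=\int_0^{2\pi}e^{-\mu_2(1-s^2)\cos^2\varphi}\,d\varphi\asymp(1+\mu_2(1-s^2))^{-1/2}.$$
Thus $1\le w(s)/w(0)\lesssim(1-s^2)^{-1/2}$. For $j=0,1$ this gives
$$\int_{-1}^1s^{2j}e^{-\mu_1s^2}w\,ds\asymp w(0)(1+\mu_1)^{-j-1/2}.$$
The quotient of these two integrals is $a_1$. ∎

The key identity follows directly from the definition of $B$. If $An=\lambda n$ and $|n|=1$, then
$$n\cdot(B(Q)X)n=2\xi\lambda\,(n\cdot Dn-Q:D).\tag{2.1}$$

Put $\mathcal L=\partial_t+u\cdot\nabla-\Gamma\Delta$, with $u$ divergence free. The tensor equation reads $\mathcal LQ=B\nabla u-\Gamma g$.

**Lemma 2.2.** *Suppose that locally $u,\nabla Q\in L^2$ and $\partial_tQ,\nabla^2Q\in L^1$. Let $\beta\in C^1(\mathbb R)$ be convex, nonincreasing and Lipschitz. Then, in distributions,*
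$$\mathcal L\beta(\lambda)\le\beta'(\lambda)\min_n n\cdot(\mathcal LQ)n,$$
*where the minimum is over minimal eigenvectors.*

*Proof.* The function $\lambda$ is concave and Lipschitz. Its one-sided derivative in a direction $R$ is $\min_nn\cdot Rn$. Thus $\phi=\beta\circ\lambda$ is convex and Lipschitz, and its mollifications satisfy $\mathcal L\phi_\delta(Q)\le\nabla\phi_\delta(Q):\mathcal LQ$.

Every limit point of $\nabla\phi_\delta(Q)$ is a subgradient of $\phi$ at $Q$. The pairing of a subgradient with $R$ is at most the derivative of $\phi$ in the direction $R$. Now apply Fatou's lemma, with the dominating function $C|\mathcal LQ|$. ∎

**Lemma 2.3 (invariance).** *Let (R+) hold with $f$ globally Lipschitz, and let $\zeta\in C_c^\infty(\mathcal S)$. On $\Omega\times(0,T)$, let $u\in L^\infty_tL^2_x$ with $\nabla u\in L^1_tL^\infty_x$. Let $Q\in C_tL^2_x\cap L^2_tH^2_x$ solve $\mathcal LQ=\zeta(Q)B(Q)\nabla u-\Gamma f(Q)$. If $Q(0)\in\mathcal D$, then $Q(t)\in\mathcal D$ for all $t$.*

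*Proof.* Where $\lambda<0$, the tensor $Q'=Q/(1-3\lambda)$ lies on $\partial\mathcal D$. It has the same minimal eigenvectors as $Q$, and $|Q-Q'|\lesssim|\lambda|$. Hence $n\cdot f(Q)n\le C|\lambda|$.

Take $\beta(s)=(1+s_-^2)^{1/2}-1$, which satisfies $|s\beta'(s)|\le2\beta(s)$. By (2.1) and Lemma 2.2,
$$\mathcal L\beta(\lambda)\le C(1+|\nabla u|)\beta(\lambda).$$
Since $\beta(\lambda)\lesssim\min(|Q|,|Q|^2)$, we may integrate over $\Omega$. Gronwall's lemma gives $\beta(\lambda)=0$. ∎

**Lemma 2.4.** *Assume (S). Let $u\in L^2_tH^1_x$, and let $Q\in L^2_tH^2_x$ solve the tensor equation in a bounded cylinder, with $g\in L^2$.*

*(a) If $\varphi$ is smooth and vanishes near the parabolic boundary, then*
$$\iint\varphi^4(\lambda^{-4}+|g|^4)\le C_\varphi\iint(1+|u|^2+|\nabla u|^2).$$

*(b) If locally $u\in L^s$ and $\nabla u\in L^q$, with $s>5$ and $q>5/2$, then $\lambda$ is locally bounded away from zero.*

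*Proof.* By (2.1) and (S), there is $c_0>0$ with
$$n\cdot(\mathcal LQ)n\ge c_0/\lambda-C\lambda|\nabla u|-C.$$
Take $\beta=(\lambda+\delta)^{-2}$, extended affinely to $\lambda<0$. Lemma 2.2 gives
$$\mathcal L\beta\le-2c_0\beta^2+C|\nabla u|\beta+C\beta^{3/2}\le-c_0\beta^2+C(1+|\nabla u|^2).$$
Test with $\varphi^4$. The cutoff terms are bounded by $C_\varphi\varphi^2\beta(1+|u|)$, to which we apply Young's inequality. Letting $\delta\to0$ proves (a).

For (b), take $\beta=-\log(\lambda+\delta)$. Then $\mathcal L\beta\le C(1+|\nabla u|)$, and by (a) $\beta$ is locally bounded in $L^2$, uniformly in $\delta$. We use the local maximum principle [2], [16, Ch. III]: a subsolution with drift in $L^s$, $s>5$, and source in $L^q$, $q>5/2$, is bounded above on smaller cylinders in terms of these norms and its $L^2$ norm. Let $\delta\to0$. ∎

In particular, **every suitable solution has $g\in L^4_{\rm loc}$**.

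## 3. A generalized Stokes system

Differentiate the tensor equation. Then (1.1) gives
$$\partial_tU+(\nabla p,0)=\operatorname{div}(\mathbb A\nabla U+N),\qquad\operatorname{div}u=0,\tag{3.1}$$
where
$$\mathbb A(Q)(X,Y)=\Big(\nu X-B^*\sum_jY_{jj},\ (\Gamma Y_{kj}+\delta_{kj}BX)_{kj}\Big),$$
$$N=\Big(B^*g-u\otimes u-\nabla Q\odot\nabla Q,\ \big(-\delta_{kj}(u\cdot\nabla Q+\Gamma g)\big)_{kj}\Big).$$
The cross terms in the quadratic form cancel, so
$$\mathbb A(X,Y)\cdot(X,Y)=\nu|X|^2+\Gamma|Y|^2.$$
Moreover $|N|\lesssim|U|^2+|g|$.

**Constant coefficients.** Let $\mathbb A_0=\mathbb A(\bar Q)$ for a constant $\bar Q$ with $|\bar Q|\le M$. Let $\mathbb A_0(k)$ be the symbol of $-\operatorname{div}\mathbb A_0\nabla$. Let $\Pi$ act as the Leray projection on the first component of $U$ and as the identity on the second. Put
$$\mathsf L(k)=\Pi\mathbb A_0(k)\Pi+|k|^2(I-\Pi).$$
This matrix is smooth for $k\ne0$ and homogeneous of degree two. Its symmetric part is at least $c|k|^2$.

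Write $\varrho=|x|+|t|^{1/2}$. If $\mu(k)$ is smooth away from zero and homogeneous of degree $j\ge0$, then
$$\big|\mathcal F^{-1}[e^{-t\mathsf L}\Pi\mu](x)\big|\lesssim\varrho^{-3-j},\qquad t>0.\tag{3.2}$$
Indeed, by scaling we may take $t=1$. The dyadic piece $|k|\sim2^l$ then contributes at most $C2^{l(3+j)}e^{-c4^l}(1+2^l|x|)^{-4-j}$, and we sum over $l\in\mathbb Z$.

Define
$$\mathsf T\Sigma=\int_{-\infty}^te^{-(t-s)\mathsf L}\Pi\operatorname{div}\Sigma(s)\,ds,\qquad \mathsf K=\nabla \mathsf T.$$
The kernel $\Phi$ of $\mathsf T$ satisfies $|\nabla^j\Phi|\lesssim\varrho^{-4-j}$. By Young's inequality, a kernel bounded by $\varrho^{-4}$ maps
$$L^q(C_1)\to L^s(C_1)\quad\text{whenever}\quad 1/s>1/q-1/5.\tag{3.3}$$
Also $\|(i\tau+\mathsf L(k))^{-1}\|\lesssim(|\tau|+|k|^2)^{-1}$. Hence the symbol of $\mathsf K$ satisfies $|\partial_k^\alpha\partial_\tau^l\widehat{\mathsf K}|\lesssim|k|^{-|\alpha|}|\tau|^{-l}$. By the Marcinkiewicz multiplier theorem, $\mathsf K$ is bounded on $L^q(\mathbb R^4)$ for $1<q<\infty$.

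Fix a product cutoff $\chi=\chi_1(x)\chi_2(t)$ that equals $1$ on $C_{3/4}$ and vanishes near the parabolic boundary of $C_1$. Functions are extended by zero to $t>0$. This does not affect $\mathsf T$ or $\mathsf K$ at earlier times.

**Lemma 3.1.** *Suppose $\partial_tU+(\nabla p,0)=\operatorname{div}(\mathbb A_0\nabla U+\Sigma)$ and $\operatorname{div}u=0$ in $C_1$. Then $U=\mathsf T(\chi\Sigma)+R$ on $C_{1/2}$, where for every $j\ge0$*
$$\|\nabla^jR\|_{L^\infty(C_{1/2})}\le C_j\big(\|U\|_{L^\infty_tL^2_x}+\|\nabla U\|_2+\|p\|_{3/2}+\|\Sigma\|_{3/2}\big).$$

*Proof.* We have
$$(\partial_t-\operatorname{div}\mathbb A_0\nabla)(\chi U)+(\nabla(\chi p),0)=\operatorname{div}(\chi\Sigma)+h_0+\operatorname{div}h_1,$$
with
$$h_0=U\partial_t\chi+(p\nabla\chi,0)-(\Sigma+\mathbb A_0\nabla U)\nabla\chi,\qquad h_1=-\mathbb A_0(U\otimes\nabla\chi).$$
Moreover $\chi U=\Pi(\chi U)+(\nabla\Delta^{-1}h_2,0)$, where $h_2=u\cdot\nabla\chi$. The last term satisfies the claimed bounds, because $h_2$ vanishes for $|x|<3/4$.

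Apply $\Pi$ and Duhamel's formula. Then $\Pi(\chi U)-\mathsf T(\chi\Sigma)$ is a sum of space-time convolutions of $h_0,h_1,h_2$ with kernels of the form (3.2), with $j=0,1,1$ respectively. The supports of the $h_i$ lie at positive parabolic distance from $C_{1/2}$. So all spatial derivatives of these convolutions are bounded there by $C_j\sum\|h_i\|_1$. ∎

**Lemma 3.2.** *Let (3.1) hold in a cylinder, with $Q$ continuous, $|Q|\le M$, $U\in L^\infty_tL^2_x$, $\nabla U\in L^2$ and $p\in L^{3/2}$. The following statements hold locally.*

*(i) If $N\in L^q$ with $2\le q<\infty$, then $\nabla U\in L^q$, and $U\in L^s$ whenever $1/s>1/q-1/5$.*

*(ii) Let $j\ge1$. If $\nabla^i\mathbb A\in L^\infty$ and $\nabla^iU,\nabla^iN\in L^6$ for all $i\le j$, then $\nabla^{j+1}U\in L^6$ and $\nabla^jU\in L^\infty$.*

*Proof.* Rescale a small cylinder to $C_1$, so that $a=\mathbb A-\mathbb A_0$ is as small in $L^\infty$ as we wish. Put $\Sigma=a\nabla U+N$. Let $\eta$ be a cutoff supported in $C_{1/2}$ and equal to $1$ on $C_{1/4}$. By Lemma 3.1, $w=\eta\nabla U$ satisfies, on $C_1$,
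$$w=\mathsf K(aw)+w_0,\qquad w_0=\mathsf K(\eta N)+[\eta,\mathsf K](\chi\Sigma)+\eta\nabla R.\tag{3.4}$$
The commutator has kernel $(\eta(z)-\eta(z'))\nabla\Phi(z-z')=O(\varrho^{-4})$.

(i) Suppose $\nabla U\in L^{q_0}$ with $2\le q_0<q$. By (3.3), $w_0\in L^{q_1}$, where $1/q_1=\max(1/q,\,1/q_0-1/6)$. The map $w\mapsto\mathsf K(aw)$ is a contraction on both $L^2(C_1)$ and $L^{q_1}(C_1)$. Hence $w\in L^{q_1}$. At most three such steps give $\nabla U\in L^q$. The claim about $U$ follows from Lemma 3.1 and (3.3).

(ii) We first show that the commutator gains one spatial derivative in $L^6$. Write
$$\eta(z)-\eta(z')=\nabla\eta(z)\cdot(x-x')+r(z,z'),\qquad |r|\lesssim\varrho^2,\quad|\nabla_xr|\lesssim\varrho.$$
The $x$-derivative of $r\nabla\Phi$ is $O(\varrho^{-4})$. The gradient of convolution with $x\nabla\Phi$ has a symbol of the form $k\,\partial_k\widehat{\mathsf K}$, which satisfies the Marcinkiewicz bounds. This proves the gain. It extends to higher derivatives because $\partial[\eta,\mathsf K]=[\partial\eta,\mathsf K]+[\eta,\mathsf K]\partial$.

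Since $\chi\Sigma\in L^6_tW^{j-1,6}_x$, we obtain $w_0\in L^6_tW^{j,6}_x(C_1)$. Thus $w'=\nabla^{j-1}w$ satisfies $w'=\mathsf K(aw')+w_0'$ with $w_0'\in L^6_tW^{1,6}_x(C_1)$. Its spatial difference quotients obey
$$\|\delta_hw'\|_6\le C\|a\|_\infty\|\delta_hw'\|_6+C\|\nabla a\|_\infty\|w'\|_6+C\|\nabla w_0'\|_6.$$
Absorbing the first term gives $\nabla^{j+1}U\in L^6$. Then $\nabla^j\Sigma\in L^6$, and Lemma 3.1 with (3.3) gives $\nabla^jU\in L^\infty$. ∎

## 4. Scale-invariant inequalities

Let $(u,Q,p)$ be suitable with $|Q|\le M$. Implicit constants now depend only on $M,\xi,\nu,\Gamma$, and they are uniform for bounded $\xi$. We regard $g\in L^4_{\rm loc}$ as a given force. Then (1.1) and (1.3) are invariant under
$$(u,Q,p,g)\mapsto(ru,\,Q,\,r^2p,\,r^2g)(x_0+rx,\,t_0+r^2t).$$
Define the following norms of the rescaled solution on $C_1$:
$$V(r)=\|u\|_3,\qquad G(r)=\|\nabla Q\|_2,\qquad P(r)=\|p\|_{3/2},\qquad\gamma(r)=\|g\|_4,$$
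$$E(r)=\|U\|_{L^\infty_tL^2_x}+\|\nabla U\|_2+\|\nabla Q\|_4^2.$$
Put
$$Z=E+P,\qquad Y=G+V+V^2+\gamma.$$
Note that $\|U\|_{10/3}\lesssim E$ and $\gamma(\theta r)\le\theta^{3/4}\gamma(r)$.

**Lemma 4.1.** *With quantities on the right evaluated at $r$ unless indicated,*
$$E(r/2)^2\lesssim G^2+V^2+V^3+VP+\gamma^2,\tag{4.1}$$
$$P(\theta r)\lesssim\theta^{2/3}P+\theta^{-4/3}\big(V^2+E(r/2)+\gamma\big)\qquad(\theta\le\tfrac14),\tag{4.2}$$
$$G(r/2)\lesssim1+V+\gamma,\tag{4.3}$$
$$G(\theta r)\lesssim\theta+\theta^{-3/2}\big(V(1+E)+\gamma\big)\qquad(\theta\le\tfrac12).\tag{4.4}$$
*Moreover, for $\rho\le r/2$,*
$$Z(\rho)\lesssim(\rho/r)^{5/8}P(r)+\sup_{\rho\le s\le r}(\rho/s)^{5/8}Y(s).\tag{4.5}$$

*Proof.* Take $r=1$. Let $\eta$ be a cutoff in $C_1$ equal to $1$ on $C_{1/2}$. Integration by parts gives
$$\int\eta^2|\nabla^2Q|^2\lesssim\int\eta^2|\Delta Q|^2+|\nabla\eta|^2|\nabla Q|^2.$$
The same bound holds for $\int\eta^2|\nabla Q|^4=-\int Q:\operatorname{div}(\eta^2|\nabla Q|^2\nabla Q)$, by $|Q|\le M$ and Young's inequality.

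Test (1.3) with $\eta^2$. The terms on the right are bounded by a constant times
$$|U|^2+|u|^3+|u||p|+|U||g|+\eta(|U|+|g|)|\nabla U|+\eta|u||\nabla Q|^2.$$
Use Young's inequality to absorb $\eta|\nabla U|$ and $\eta|\nabla Q|^2$. This proves (4.1).

The pressure satisfies
$$-\Delta p=\operatorname{div}\operatorname{div}(u\otimes u+\nabla Q\odot\nabla Q+B^*H).\tag{4.6}$$
By the Calderón–Zygmund theorem, $p=p_1+p_2$ on $C_{1/2}$, where $\|p_1\|_{3/2}\lesssim V^2+E(1/2)+\gamma$ and $p_2$ is harmonic in $x$. Now $\|p_2\|_{L^{3/2}(C_\theta)}\lesssim\theta^2\|p_2\|_{L^{3/2}(C_{1/2})}$ and $P(\theta)=\theta^{-4/3}\|p\|_{L^{3/2}(C_\theta)}$. This proves (4.2).

Moving the derivative in $B(Q)\nabla u$, write the tensor equation as
$$(\partial_t-\Gamma\Delta)Q=\operatorname{div}h_1+h_0,\qquad|h_1|\lesssim|u|,\quad|h_0|\lesssim|u||\nabla Q|+|g|.$$
Testing with $\eta^2Q$ gives (4.3).

Let $Q_1$ be the heat potential of $\operatorname{div}(1_{C_1}h_1)+1_{C_1}h_0$. The energy estimate for the first term and (3.3) for the second give, on $C_1$,
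$$\|Q_1\|_2+\|\nabla Q_1\|_2\lesssim\|h_1\|_2+\|h_0\|_{3/2}\lesssim V(1+E)+\gamma.$$
The function $Q-Q_1$ is caloric, so its gradient on $C_{1/2}$ is $O(1+\|Q_1\|_2)$. This proves (4.4).

Finally, (4.1) gives $E(r/2)\lesssim Y+(VP)^{1/2}$. Insert this in (4.2) and use Young's inequality to get $P(\theta r)\le C\theta^{2/3}P(r)+C_\theta Y(r)$. Fix $\theta$ with $C\theta^{2/3}\le\frac12\theta^{5/8}$ and iterate. This gives (4.5) with $P$ in place of $Z$, for all $\rho\le r$. Then use $E(\rho)\lesssim Y(2\rho)+P(2\rho)$. ∎

## 5. Regularity from smallness at one scale

**Proposition 5.1.** *There is $\varepsilon_0>0$ such that $z_0$ is regular whenever $Z(r)+\gamma(r)\le\varepsilon_0$ for some $r$. On $C_{r/4}(z_0)$, the bound for each spatial derivative, and for $1/\lambda$ in case (S), depends only on $r,M,\xi,\nu,\Gamma,F$.*

*Proof.* **Step 1: decay.** We claim that there are $\theta\le\frac12$, $\Lambda\ge1$ and $\varepsilon_1\le1$ such that $X=Z+\Lambda\gamma$ satisfies
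$$X(r)\le\varepsilon_1\quad\Longrightarrow\quad X(\theta r)\le\theta^{3/5}X(r).\tag{5.1}$$
Take $r=1$, write $X=X(1)$, and let $\bar Q$ be the mean of $Q$ on $C_1$. The space-time Poincaré inequality and the tensor equation give
$$\|Q-\bar Q\|_1\lesssim\|\nabla Q\|_1+\|\partial_tQ\|_1\lesssim X.\tag{5.2}$$
Since $Q$ is bounded, $\|Q-\bar Q\|_6\lesssim X^{1/6}$. Hence $\Sigma=(\mathbb A(Q)-\mathbb A(\bar Q))\nabla U+N$ satisfies
$$\|\Sigma\|_{3/2}\lesssim X^{7/6}+\gamma\le\delta X,\qquad\delta:=\varepsilon_1^{1/6}+\Lambda^{-1}.$$
By Lemma 3.1 and (3.3), on $C_{1/2}$ we have
$$\|R\|_\infty\lesssim X,\qquad\|U-R\|_2\lesssim\delta X,\qquad\|U-R\|_{10/3}\lesssim X.$$
Interpolation gives $\|U-R\|_3\lesssim\delta^{1/6}X$. Therefore
$$G(s)+V(s)\lesssim(s+s^{-2/3}\delta^{1/6})X\qquad(0<s\le1).$$
If $\delta\le\theta^{10}$, then $Y(s)\lesssim s^{3/4}X$ for $\theta\le s\le1$. By (4.5),
$$X(\theta)\le(C\theta^{5/8}+\theta^{3/4})X,$$
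with $C$ independent of $\theta,\Lambda,\varepsilon_1$. Choose $\theta$ first, and then $\Lambda$ and $\varepsilon_1$. This proves (5.1).

**Step 2: subcritical integrability.** Rescale the given radius to $1$. If $\varepsilon_0$ is small, then $X(1/2)\le\varepsilon_1$ at every centre $z\in C_{1/2}$. Iterating (5.1) gives $X(\rho)\lesssim\rho^{3/5}$ at all these centres. By (5.2) and Campanato's criterion, $Q$ is Hölder continuous on $C_{1/2}$.

Let $h=(|\nabla U|+|U|^2+|g|)1_{C_1}\in L^{3/2}$. Then $\int_{C_\rho(z)}h\lesssim\rho^{3+3/5}$ for all $z\in C_{1/2}$ and $\rho>0$. Use Lemma 3.1 and split the kernel of $\mathsf T$ at distance $\rho$:
$$|U(z)|\lesssim1+\rho\,\mathcal Mh(z)+\rho^{-2/5}.$$
Here $\mathcal M$ is the parabolic maximal operator. Optimizing in $\rho$ gives $|U|\lesssim1+(\mathcal Mh)^{2/7}$. Thus $U\in L^{21/4}(C_{1/2})$.

**Step 3: smoothness.** Return to the original variables and work locally in $C_{r/2}(z_0)$. We have $N\in L^{21/8}$, so Lemma 3.2(i) gives $\nabla U\in L^{21/8}$. Since $21/4>5$ and $21/8>5/2$, Lemma 2.4(b) bounds $\lambda$ away from zero in case (S). In all cases, $f$ and its derivatives are now bounded on the local range of $Q$.

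If $U\in L^s$ with $s>5$, then $N\in L^{s/2}$. Lemma 3.2(i) gives $U\in L^{s'}$ whenever $\frac15-\frac1{s'}<2(\frac15-\frac1s)$. After finitely many steps, $U\in L^\infty$ and $\nabla U\in L^6$.

Suppose $\nabla^iU\in L^\infty$ for $i<j$ and $\nabla^jU\in L^6$. Since $\nabla Q$ is a component of $U$, the hypotheses of Lemma 3.2(ii) hold. By induction, all spatial derivatives are locally bounded. Every step is quantitative, so the bounds have the stated dependence.

If $t_0$ is not the final time, we must also cover later times. The integral quantity $Y(r/2)+P(r/2)$ is small at $z_0$ and depends continuously on the centre. By (4.1), after decreasing $\varepsilon_0$, the argument above applies with radius $r/4$ at $(x_0,t_0+\tau)$ for small $\tau>0$. This covers a full neighbourhood of $z_0$. ∎

## 6. Criteria on the velocity alone

**Proposition 6.1.** *For every $L$ there are $C_L$ and $\varepsilon_L>0$ with the following properties. If $\limsup_{r\to0}V(r)\le L$, then $Z(r)\le C_L$ for all small $r$. If in addition $\liminf_{r\to0}V(r)<\varepsilon_L$, then $z_0$ is regular.*

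*Proof.* By (4.3), $\limsup_{r\to0}Y(r)$ is bounded in terms of $L$. The first claim follows from (4.5).

For the second, choose a small $r$ with $Z(r)\le C_L$ and $V(r)+\gamma(r)\le2\varepsilon_L$. By (4.4) and $V(sr)\le s^{-2/3}V(r)$,
$$Y(sr)\le C'_Ls+C_{L,\theta}\,\varepsilon_L\qquad(\theta\le s\le1).$$
Then (4.5) gives $Z(\theta r)+\gamma(\theta r)\le C''_L\theta^{5/8}+C'_{L,\theta}\,\varepsilon_L$. Choose $\theta$, and then $\varepsilon_L$, so that Proposition 5.1 applies. ∎

**Proof of Theorem 2.** By the Sobolev–Poincaré inequality, (a) reduces to (b) with $(q,s)=(2,6)$. In cases (b) and (c) we claim that
$$V(\theta r)\lesssim\theta^{1/3}V(r)+\theta^{-2/3}\big(E(r)^2m(r)\big)^{1/3}\qquad(0<\theta\le1).\tag{6.1}$$
Take $r=1$. It suffices to write $u=h+v$ on $C_1$, with $h(\cdot,t)$ harmonic in $B_{1/2}$ and $\|v\|_3^3\lesssim E^2m$.

In case (b), let $v=u-[u]_1$. After decreasing $s$, we may assume $2/q+3/s=2$. Let $q',s'$ be the conjugate exponents. Then $\frac2{2q'}+\frac3{2s'}=\frac32$ and $2\le2s'\le6$. Hölder's inequality and energy interpolation give
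$$\|v\|_3^3\le\|v\|_{L^q_tL^s_x}\|v\|^2_{L^{2q'}_tL^{2s'}_x}\lesssim mE^2.$$

In case (c), let $v=\operatorname{curl}(-\Delta)^{-1}(\varphi\operatorname{curl}u)$, where $\varphi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. On $B_1$ we have $\|v(t)\|_\infty\lesssim\|\operatorname{curl}u(t)\|_\infty$. The identity $\varphi\operatorname{curl}u=\operatorname{curl}(\varphi u)-\nabla\varphi\times u$ gives $\|v(t)\|_2\lesssim\|u(t)\|_2$. This proves (6.1).

For $\theta\le1/8$ put $\Psi=V^2+\theta^2P$. Consider only radii so small that $\gamma\le1$ and $m\le2\varepsilon_*\le1$. By (4.1) and (4.3),
$$E(r/4)^2\lesssim1+V(r)^3+V(r)P(r)\le C_\theta\big(1+\Psi(r)^{3/2}\big).$$
Apply (6.1) at radius $r/4$ and (4.2) at radius $r/2$. This yields
$$\Psi(\theta r)\le C\theta^{2/3}\Psi(r)+C_\theta\big(\varepsilon_*^{2/3}\Psi(r)+\Psi(r)^{3/4}+1\big).$$
Choose $\theta$ small and then $\varepsilon_*$ small. Young's inequality gives $\Psi(\theta r)\le\frac12\Psi(r)+C$.

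Hence $\limsup V\le L$, where $L$ depends only on $M,\xi,\nu,\Gamma$. By Proposition 6.1, $E\le C_L$ at small scales. Now (6.1) gives, for every $\sigma\in(0,1)$,
$$\limsup_{r\to0}V(r)\le C\sigma^{1/3}+C\sigma^{-2/3}\varepsilon_*^{1/3}.$$
Choose $\sigma$, and decrease $\varepsilon_*$, so that the right side is less than $\varepsilon_L$. Proposition 6.1 finishes the proof. ∎

## 7. Type I singularities and the endpoint

We first record a compactness property. Consider solutions of (1.1) and (1.3) with forces $g_k$ and parameters $\xi_k\to\xi$. Suppose that the norms in the definition of suitability are uniformly bounded, and that $g_k\to g$ in $L^2_{\rm loc}$.

By the Aubin–Lions lemma and the $L^{10/3}$ bound, a subsequence has $U_k\to U$ in $L^3_{\rm loc}$ and $Q_k\to Q$ a.e. Also $\nabla U_k$ and $p_k$ converge weakly. The dissipation is weakly lower semicontinuous. Every other term in (1.1) and (1.3) has at most one weakly convergent factor, paired with a strongly convergent factor in the dual space. Hence the limit satisfies (1.1) and (1.3).

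We also need De Giorgi's lemma with a divergence-free drift (compare [18]).

**Lemma 7.1.** *For every $L$ there is $\sigma_L>0$ with the following property. Let $\|u\|_{L^3(C_1)}\le L+1$. Let $w\le1$ be bounded, with $\nabla w\in L^2$, $\partial_tw,\nabla^2w\in L^1$ and $\mathcal Lw\le0$ in $C_1$. If $|\{w>0\}|<\sigma_L$, then $w\le\frac12$ on $C_{1/2}$.*

*Proof.* Put $l_j=\frac12(1-2^{-j})$, $r_j=\frac12(1+2^{-j})$ and $S_j=\{w>l_j\}\cap C_{r_j}$. Test with $\eta_j^2(w-l_j)_+$, where $\eta_j$ is a cutoff between $C_{r_{j+1}}$ and $C_{r_j}$. Since $\operatorname{div}u=0$,
$$4^{-j}|S_{j+1}|^{3/5}\lesssim\|\eta_j(w-l_j)_+\|_{10/3}^2\lesssim4^j\int_{S_j}(1+|u|)\lesssim(1+L)4^j|S_j|^{2/3}.$$
Thus $|S_{j+1}|\le C(L)^{j+1}|S_j|^{10/9}$. So $|S_j|\to0$ if $|S_0|$ is small. ∎

**Proof of Theorem 3(a).** Let $L=\limsup V$. By Proposition 6.1, $Z$ is bounded at small scales and $\liminf V\ge\varepsilon_L$. A subsequence of the rescalings therefore converges to a suitable solution $(u_\infty,Q_\infty,p_\infty)$ on $\mathbb R^3\times(-\infty,0]$, with $g=0$. This limit has $V(\rho)\ge\varepsilon_L$ for all $\rho$, so $u_\infty$ is unbounded near the origin.

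It remains to prove $\nabla Q_\infty=0$. Then (1.1) and (1.3) reduce to the Navier–Stokes equations and their local energy inequality.

*The limit attains its maximum.* Since $\xi=0$, we have $Q:B\nabla u=0$. Hence
$$\mathcal L|Q|^2=-2\Gamma|\nabla Q|^2-2\Gamma Q:g.\tag{7.1}$$
The quantity $Q:f(Q)$ is bounded below. In case (S) this follows from the convexity of $F+\frac\kappa2|Q|^2$. So $v=|Q|^2-C(t-t_0)$ satisfies $\mathcal Lv\le0$ for large $C$. Let
$$\mu=\lim_{r\to0}\ \operatorname*{ess\,sup}_{C_r(z_0)}v.$$
The rescalings $v_k$ converge a.e. to $|Q_\infty|^2$. Thus $W:=\mu-|Q_\infty|^2\ge0$.

Fix $\rho,\delta>0$. For large $k$, the function $w=(v_k-\mu+2\delta)/(3\delta)$ is at most $1$ on $C_\rho$. Its essential supremum on $C_{\rho/2}$ is at least $2/3$. By Lemma 7.1,
$$|\{v_k>\mu-2\delta\}\cap C_\rho|\ge\sigma_L\rho^5.$$
Let $k\to\infty$ and then $\delta\to0$. We obtain
$$|\{W=0\}\cap C_\rho|>0\quad\text{for every }\rho>0.\tag{7.2}$$

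*The maximum propagates.* Now let $\mathcal L$ have drift $u_\infty$. By (7.1), $\mathcal LW=2\Gamma|\nabla Q_\infty|^2\ge0$. Hence $\ell_\delta=-\log(W+\delta)$ satisfies $\mathcal L\ell_\delta+\Gamma|\nabla\ell_\delta|^2\le0$. For every test function $\varphi$, Young's inequality gives
$$-\iint\ell_\delta\,\partial_t\varphi^2+\frac\Gamma2\iint\varphi^2|\nabla\ell_\delta|^2\le C\iint\big(|\nabla\varphi|^2+\varphi^2|u_\infty|^2\big).$$
As $\delta\to0$, the functions $\ell_\delta/|\log\delta|$ converge boundedly to $1_{\{W=0\}}$. Dividing the inequality by $|\log\delta|^2$ shows that $\nabla1_{\{W=0\}}=0$. Dividing it by $|\log\delta|$ shows that $\partial_t1_{\{W=0\}}\le0$.

So $1_{\{W=0\}}$ is a nonincreasing function of $t$ alone. By (7.2), it equals $1$ on sets of times of positive measure arbitrarily close to zero. Hence $W\equiv0$, and $2\Gamma|\nabla Q_\infty|^2=\mathcal LW=0$. ∎

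**Proof of Theorem 3(b).** Let $\xi=0$ and suppose that $z_0$ is singular. The $L^\infty_tL^3_x$ norm is scale invariant and bounds $V$. Part (a) gives a Navier–Stokes solution $u_\infty\in L^\infty_tL^3_x$ that is unbounded near the origin.

This contradicts the theorem of Escauriaza, Seregin and Šverák [10, Theorem 1.4]. It states that a distributional Navier–Stokes solution in $C_1$ with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x\cap L^\infty_tL^3_x$ and $p\in L^{3/2}$ is Hölder continuous on $\overline{C_{1/2}}$.

Suppose the second assertion fails. Then there are $\xi_k\to0$ and solutions with a singular point, with $|Q_k|\le M$ and $\|u_k\|_{L^\infty_tL^3_x}\le L$. By Proposition 6.1, we can rescale each solution so that
$$Z\le C_L,\qquad V\ge\varepsilon_L/2,\qquad\gamma\le1/k$$
at all radii up to $1$. A subsequential limit is suitable for $\xi=0$ and $F=0$. Its velocity lies in $L^\infty_tL^3_x$, and $V\ge\varepsilon_L/2$ at all small radii. This contradicts the case just proved. ∎

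## 8. Global solutions

**Proof of Theorem 1.**

**Step 1: approximation.** Let $\zeta\in C_c^\infty(\mathcal S)$ equal $1$ near $\mathcal D$, and replace $B$ by $\zeta B$. In case (R+), replace $F$ by $\zeta F$.

In case (S), extend the convex function $\psi=F+\frac\kappa2|Q|^2$ by $+\infty$ outside $\operatorname{int}\mathcal D$. Let $\psi_m$ be its Moreau–Yosida approximations, and replace $F$ by $\psi_m-\frac\kappa2|Q|^2$. Recall that $0\le\psi_m\uparrow\psi$, and that $\nabla\psi_m\to\nabla\psi$ locally uniformly in $\operatorname{int}\mathcal D$.

In both cases $B$ is now bounded and $f$ is Lipschitz. Also $F+\frac\kappa2|Q|^2$ is convex and nonnegative for some $\kappa>0$.

Let $J_n$ be the Fourier projection onto $|k|\le n$, and let $\mathbb P$ be the Leray projection. For $\epsilon\in(0,1)$, solve the following ODE in $J_nL^2$, with data $J_n(u_0,Q_0)$:
$$\begin{aligned}
\partial_tu&=J_n\mathbb P\big[-u\cdot\nabla u+\nu\Delta u+\epsilon\Delta^3u-H:\nabla Q-\operatorname{div}B^*H\big],\\
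\partial_tQ&=J_n[-u\cdot\nabla Q+B\nabla u]+\Gamma H,\qquad H=J_n(\Delta Q-f(Q)).
\end{aligned}$$
Testing with $u$ and $-H$ gives
$$\frac d{dt}\int(e+F)+\nu\|\nabla u\|_2^2+\epsilon\|\nabla^3u\|_2^2+\Gamma\|H\|_2^2=0.$$
Testing the second equation with $Q$ gives $\frac d{dt}\|Q\|_2^2\lesssim\|Q\|_2(\|\nabla u\|_2+\|H\|_2)$. Convexity gives $\|\Delta Q\|_2^2\le\|H\|_2^2+2\kappa\|\nabla Q\|_2^2$. Apply Gronwall's lemma to $\int(e+F+\kappa|Q|^2)$. We obtain
$$\sup_{t\le T}\int(e+F+\kappa|Q|^2)+\int_0^T\!\!\int\big(|\nabla U|^2+|H|^2+\epsilon|\nabla^3u|^2\big)\le C_T,\tag{8.1}$$
uniformly in $n,m,\epsilon$. The solutions are therefore global. The equations also bound $\partial_tu$ in $L^2_tH^{-3}_x$ and $\partial_tQ$ in $L^2_tH^{-1}_x$. These bounds give local strong compactness of $(U,Q)$ and preserve the initial data in all the limits below.

**Step 2: physicality.** Let $n\to\infty$, and use the identity $H:\nabla Q=\operatorname{div}(\nabla Q\odot\nabla Q)-\nabla(\frac12|\nabla Q|^2+F)$. We obtain a solution of the modified system (1.1) with the extra term $\epsilon\Delta^3u$. It has $u\in L^2_tH^3_x$. Hence $u,\nabla u\in L^2_tL^\infty_x$ and $\partial_tQ\in L^2$.

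In case (R+), Lemma 2.3 gives $Q\in\mathcal D$.

In case (S), let $m\to\infty$. By (8.1) and Fatou's lemma, $\psi(Q)$ is integrable. Hence $Q\in\operatorname{int}\mathcal D$ a.e. The forces $f_m(Q_m)=\Delta Q_m-H_m$ are bounded in $L^2$ and converge a.e. to $f(Q)$, so they converge weakly to $f(Q)$.

In both cases we now have a physical hyperviscous solution with the original $B$ and $F$.

**Step 3: suitability.** Define $p$ by (4.6), using Riesz transforms. It is bounded in $L^{5/3}+L^2$ uniformly in $\epsilon$, and it lies in $L^2$ for fixed $\epsilon$.

For fixed $\epsilon$ we have $u\in L^2_tH^3_x$, $\partial_tu\in L^2_tH^{-3}_x$ and $\partial_tQ,\nabla^2Q\in L^2$. This justifies the computation leading to (1.3). For a test function $\varphi\ge0$, the only extra term on the left is
$$\epsilon\iint\nabla^3u:\nabla^3(\varphi u)\ge-C_\varphi\,\epsilon\|\nabla^3u\|_2\|u\|_{L^2_tH^2_x}\ge-C\epsilon^{1/4}.$$
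The last inequality uses (8.1) and interpolation between $H^1$ and $H^3$.

Let $\epsilon\to0$. In case (R+), $g_\epsilon\to f(Q)$ boundedly a.e. In case (S), Lemma 2.4(a) bounds $\lambda_\epsilon^{-1}$ and $g_\epsilon$ in $L^4_{\rm loc}$ for $t>0$. So in both cases $g_\epsilon\to f(Q)$ strongly in $L^2_{\rm loc}$. The limiting argument at the start of Section 7 shows that the limit is suitable.

**Step 4: the singular set.** The singular set is closed by definition. By Theorem 2(a), every singular point satisfies
$$\limsup_{r\to0}r^{-1}\int_{C_r(z)}|\nabla u|^2\ge\varepsilon_*^2.$$
Since $\nabla u\in L^2$, the Vitali covering argument of [5] shows that this set has one-dimensional parabolic measure zero.

On $\mathbb T^3$ the construction preserves independence of $x_3$. A singular point would then produce a singular line segment, which has positive measure. So the singular set is empty. ∎

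**Proof of Corollary 4.** The tensor $Q$ is bounded on $[0,T)$. In case (S) this is automatic. In case (R+), apply Lemma 2.3 on $[0,T']$ for each $T'<T$, truncating $B$ and $F$ outside $\mathcal D$ and the range of $Q$. In the third case, apply the maximum principle to (7.1), since $Q:f(Q)\ge0$ for large $|Q|$.

Estimate (8.1) holds with $\epsilon=0$, so the solution is suitable in $\Omega\times(0,T]$. Under the Prodi–Serrin or Beale–Kato–Majda condition, the quantity in Theorem 2(b) or 2(c) tends to zero at every point. At the endpoint, use Theorem 3(b). Thus every point is regular.

On $\mathbb R^3$ we also need uniformity at infinity. We have $\gamma(r)\le Cr^{3/4}$ uniformly over the centres $(x,T)$, by the boundedness of $g$ or by Lemma 2.4(a). For fixed $r$, the quantities $V,G,P$ tend to zero as $|x|\to\infty$. So (4.1) and Proposition 5.1 give uniform bounds near time $T$ for large $|x|$.

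Hence all spatial derivatives, and $1/\lambda$ in case (S), are bounded on $\Omega\times[T/2,T)$. Differentiate (3.1) $k\ge1$ times and test with $\nabla^kU$. Ellipticity and these bounds give $\frac d{dt}\|\nabla^kU\|_2^2\le C_k\|U\|_{H^k}^2$. Gronwall's lemma and (8.1) finish the proof. ∎

## References

1. H. Abels, G. Dolzmann, Y. Liu, Well-posedness of a fully coupled Navier–Stokes/Q-tensor system with inhomogeneous boundary data, *SIAM J. Math. Anal.* 46 (2014).
2. D. G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic equations, *Arch. Ration. Mech. Anal.* 25 (1967).
3. J. M. Ball, A. Majumdar, Nematic liquid crystals: from Maier–Saupe to a continuum theory, *Mol. Cryst. Liq. Cryst.* 525 (2010).
4. H. Beirão da Veiga, On the construction of suitable weak solutions to the Navier–Stokes equations via a general approximation theorem, *J. Math. Pures Appl.* 64 (1985).
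5. L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier–Stokes equations, *Comm. Pure Appl. Math.* 35 (1982).
6. C. Cavaterra, E. Rocca, H. Wu, X. Xu, Global strong solutions of the full Navier–Stokes and Q-tensor system for nematic liquid crystal flows in two dimensions, *SIAM J. Math. Anal.* 48 (2016).
7. A. Contreras, X. Xu, W. Zhang, An elementary proof of eigenvalue preservation for the co-rotational Beris–Edwards system, arXiv:1810.01550.
8. M. Dai, Regularity problem for the nematic LCD system with Q-tensor in $\mathbb R^3$, arXiv:1608.07604.
9. H. Du, X. Hu, C. Wang, Suitable weak solutions for the co-rotational Beris–Edwards system in dimension three, *Arch. Ration. Mech. Anal.* 238 (2020).
10. L. Escauriaza, G. Seregin, V. Šverák, $L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness, *Russian Math. Surveys* 58 (2003).
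11. J. Fan, T. Ozawa, Regularity criteria for a coupled Navier–Stokes and Q-tensor system, *Int. J. Anal.* (2013).
12. E. Feireisl, E. Rocca, G. Schimperna, A. Zarnescu, Nonisothermal nematic liquid crystal flows with the Ball–Majumdar free energy, arXiv:1310.8474.
13. F. Guillén-González, M. Á. Rodríguez-Bellido, A uniqueness and regularity criterion for Q-tensor models with Neumann boundary conditions, arXiv:1411.5387.
14. S. Gustafson, K. Kang, T.-P. Tsai, Interior regularity criteria for suitable weak solutions of the Navier–Stokes equations, *Comm. Math. Phys.* 273 (2007).
15. L. I. Hedberg, On certain convolution inequalities, *Proc. Amer. Math. Soc.* 36 (1972).
16. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.
17. X. Y. Lu, X. Xu, W. Zhang, Blowup rate estimates of the Ball–Majumdar potential and its gradient in the Landau–de Gennes theory, arXiv:2009.00537.
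18. A. I. Nazarov, N. N. Ural'tseva, The Harnack inequality and related properties for solutions of elliptic and parabolic equations with divergence-free lower-order coefficients, *St. Petersburg Math. J.* 23 (2012).
19. M. O'Leary, Conditions for the local boundedness of solutions of the Navier–Stokes system in three dimensions, *Comm. Partial Differential Equations* 28 (2003).
20. M. Paicu, A. Zarnescu, Energy dissipation and regularity for a coupled Navier–Stokes and Q-tensor system, *Arch. Ration. Mech. Anal.* 203 (2012).
21. M. Paicu, A. Zarnescu, Global existence and regularity for the full coupled Navier–Stokes and Q-tensor system, *SIAM J. Math. Anal.* 43 (2011).
22. G. Seregin, Local regularity for suitable weak solutions of the Navier–Stokes equations, *Russian Math. Surveys* 62 (2007).
23. M. Wilkinson, Strictly physical global weak solutions of a Navier–Stokes Q-tensor system with singular potential, *Arch. Ration. Mech. Anal.* 218 (2015).
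24. H. Wu, X. Xu, A. Zarnescu, Dynamics and flow effects in the Beris–Edwards system modeling nematic liquid crystals, *Arch. Ration. Mech. Anal.* 231 (2019).
25. F. Yang, J. Zhou, Weak-strong uniqueness of the full coupled Navier–Stokes and Q-tensor system in dimension three, arXiv:2507.09281.
26. Y. Zhang, H. N. Soe, Z. Xu, Leray–Hopf type weak solutions for the three-dimensional Beris–Edwards system with stable Landau–de Gennes potential, arXiv:2605.16997.
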